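\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{A Short Proof that Corners Scatter in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-1cm}
\begin{abstract}
Bl{\aa}sten and Vesalainen showed that a potential in the hyperbolic space $\mathbb H^n$ has no non-scattering energies if it jumps at a corner which is convex, when $n=2$, or right-angled, when $n\geqslant3$. One side of the corner may be a horosphere. We give a short proof which treats all of their cases together. A single rescaling turns a non-scattering wave into a nonzero biharmonic polynomial divisible by the squares of two independent linear forms, and the orthogonality of spherical harmonics shows that no such polynomial exists. The proof allows arbitrary angles in every dimension, and it replaces the smoothness assumptions on the potential by continuity at the vertex.

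\medskip
\noindent{\bf Keywords}: hyperbolic geometry; corner; non-scattering; biharmonic polynomial

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 35P25, 58J50, 35R30, 31B30
\end{abstract}

\section{Introduction and main results}

Subsection~\ref{RnScattering} reviews the known approaches to corner scattering and explains what is borrowed from them. The results are stated in Subsection~\ref{HnScattering}. The algebraic half of the proof is in Section~\ref{polynomials} and the analytic half is in Section~\ref{cornerScat}.

\subsection{Background: the theory in $\R^n$}\label{RnScattering}

\paragraph{Corner scattering.}
An energy is non-scattering for a potential if some nontrivial incident wave of that energy produces no far field. Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a jump of the potential at a rectangular corner excludes such energies. The difficulty is that the incident wave may vanish to any order at the vertex, so that an arbitrary homogeneous harmonic polynomial $P$, its leading Taylor term, has to be ruled out. Three main methods are known.

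The first uses complex geometrical optics solutions \cite{BPS, HSV, PSV}. Their remainder estimates reduce the problem to a Laplace transform of $P$ over a cone, and this is shown to be nonzero by separate arguments for sectors and for orthants. The hyperbolic results of Bl{\aa}sten and Vesalainen \cite{BV} are proved in this way, and their regularity assumptions come from the remainder estimates. A recent planar version of the method is \cite{RX}. The second method, due to Elschner and Hu \cite{EH}, works in dimensions two and three and rests on the theory of corner singularities in weighted spaces.

\paragraph{Free boundaries.}
The third method is the closest to ours. Salo and Shahgholian \cite{SS} prove that corners and edges of H\"older continuous potentials scatter in every dimension. They study the blow-ups of the scattered wave by means of optimal $C^{1,1}$ estimates, a Weiss monotonicity formula, a nondegeneracy estimate, a classification in the plane and Federer's dimension reduction. Their results also cover boundaries rougher than those considered here. Kow, Salo and Shahgholian \cite[Theorem~3]{KSS} give a short treatment of the limiting problem in a planar sector, in which homogeneity comes from uniqueness for the Cauchy problem. For plane waves in $\R^2$, where $P$ is constant, Diao, Dong, Fei and Liu \cite[Theorem~1.7]{DDFL} use a blow-up to remove the H\"older condition.

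\paragraph{The present proof.}
We also rescale, but we need only one weak limit, and the interior $H^2$ estimate provides it. The main observation is that each flat face of the cone forces this limit to be a polynomial divisible by the square of the linear form defining the face. Two faces give a nonnegative factor of degree four, and one integral over the sphere then gives $P=0$. The argument is the same for every dimension and every angle. It uses no special solutions, Laplace transforms, weighted spaces, monotonicity formula or dimension reduction.

Several ingredients are not new. A harmonic blow-up limit is excluded by its vanishing on an open cone in \cite[Lemma~2.2]{SS}, where the argument is credited to Karp and Shahgholian. Our use of uniqueness across a face is akin to that in \cite{KSS}, and polynomials with zero Cauchy data on the sides of a sector occur already in \cite{EH}. The positivity argument of Lemma~\ref{positivity} goes back to Brelot and Choquet \cite{BC} for harmonic polynomials, and the lemma is a special case of Render's extension to polyharmonic polynomials \cite{Render}. All of these steps are proved below. Only textbook facts are quoted.

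\subsection{Scattering in $\mathbb H^n$}\label{HnScattering}

\paragraph{Hyperbolic geometry.}
Let $n\geqslant2$. We realize $\mathbb H^n$ as $\R^{n-1}\times\R_+$ with the metric $g=\abs{\mathrm dx}^2/x_n^2$ and the measure $\mathrm d\mu=\mathrm dx/x_n^n$. The free operator is
\[H_0=-\Delta_g-\frac{(n-1)^2}4,\]
where $\Delta_g$ is the Laplace--Beltrami operator. The symbols $\Delta$ and $B(0,R)$ denote the Euclidean Laplacian and Euclidean balls. Functions and polynomials may be complex-valued, but linear forms are always real.

\paragraph{Non-scattering energies.}
A function $u\in L^2_{\mathrm{loc}}(\mathbb H^n)$ belongs to $B^\ast(\mathbb H^n)$ if
\[\frac1{\log R}\int\limits_{1/R<x_n<R}\abs u^2\,\mathrm d\mu\]
is bounded for $R>e$. It belongs to $\mathring B^\ast(\mathbb H^n)$ if, in addition, this quantity tends to zero as $R\longrightarrow\infty$. Fix $\nu\in\{0,1\}$. The two values correspond to the Schr\"odinger and Helmholtz equations.

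\begin{definition}\label{nonScat}
Let $V\in L^\infty(\mathbb H^n)$ have compact support. We say that $\lambda\in\R_+$ is a non-scattering energy for $V$ if the equations
\[(H_0+\lambda^\nu V-\lambda)\,v=0,\qquad(H_0-\lambda)\,w=0\]
have nonzero solutions $v,w\in B^\ast(\mathbb H^n)$ with $v-w\in\mathring B^\ast(\mathbb H^n)$.
\end{definition}

All that we need from a corner is a pair of non-parallel faces.

\begin{definition}\label{coneDef}
Let $\K\subset\R^n$ be a connected open set with $t\K=\K$ for all $t\in\R_+$. We call $\K$ a cone with two faces if there are linearly independent linear forms $\ell_1,\ell_2$ and open balls $D_1,D_2$ such that $D_j$ is centred on the hyperplane $\{\ell_j=0\}$ and
\[\K\cap D_j=\{\ell_j>0\}\cap D_j,\qquad j\in\{1,2\}.\]
\end{definition}

This property is preserved by invertible linear maps. It holds for the cone $\{\ell_1>0,\ldots,\ell_m>0\}$ whenever $m\geqslant2$ and the forms are linearly independent: take a small ball $D_j$ around a point where $\ell_j$ vanishes and the other forms are positive. In particular, it holds for planar sectors of angle less than $\pi$ and for the orthant ${]0,\infty[}^n$.

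\begin{theorem}\label{mainThm}
Let $\Omega\subset\mathbb H^n$ be a bounded open set with $\mathbb H^n\setminus\overline\Omega$ connected, and let $V\in L^\infty(\mathbb H^n)$ be zero outside $\Omega$. Let $\Phi\colon B\longrightarrow\R^n$ be a smooth chart on an open neighbourhood $B$ of a point $x_0$, and suppose that
\[\Phi(x_0)=0\quad\text{and}\quad B\cap\Omega=\Phi^{-1}(\K),\]
where $\K$ is a cone with two faces. Suppose also that $V=\varphi$ almost everywhere in $B\cap\Omega$, where $\varphi\colon B\longrightarrow\C$ is continuous at $x_0$ and $\varphi(x_0)\neq0$. Then $V$ has no non-scattering energies.
\end{theorem}

The corner scattering theorems of \cite{BV}, numbered 3, 4 and 5 there, are the following special cases. As in their proofs, the set $B$ is understood to contain the vertex.

\begin{corollary}\label{BVthm}
Let $\Omega\subset\mathbb H^n$ be a bounded open set whose complement has connected interior, and let $V\in L^\infty(\mathbb H^n)$ be zero outside $\Omega$. Suppose that $B\cap\Omega=B\cap\mathcal C$ for an open neighbourhood $B$ of $x_0$, where
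\begin{enumerate}[{case} i)]
\item $n=2$ and $\mathcal C$ is an open sector of angle in $]0,\pi[$ between two geodesic rays from $x_0$, or
\item $\mathcal C$ is an open cone bounded by $n$ pairwise orthogonal hyperbolic hyperplanes through $x_0$, or
\item $\mathcal C=\Phi^{-1}(\K)$, where $\Phi\colon B\longrightarrow\R^n$ is conformal, $\Phi(x_0)=0$, and $\K$ is either ${]0,\infty[}^n$ or, for $n=2$, an open sector with vertex $0$ and angle in $]0,\pi[$.
\end{enumerate}
Let $V=\chi_{\mathcal C}\,\varphi$ in $B$, where $\varphi\in C^\alpha$ with $\alpha>0$, or $\varphi\in H^{s,r}$ with $1\leqslant r<\infty$ and $s>n/r$. If $\varphi(x_0)\neq0$, then $V$ has no non-scattering energies.
\end{corollary}

Case iii) includes corners with one side on a horosphere, since the translated half-space coordinates are conformal. The H\"older case in \cite{BV} requires $n=2$, or $n=3$ and $\alpha>1/4$, and this restriction is not needed here. That paper also contains two theorems on transmission eigenvalues. They are independent of its corner scattering results and are not treated in this note.

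\section{Polynomial solutions in a cone}\label{polynomials}

Throughout this section $\K$, $\ell_j$ and $D_j$ are as in Definition~\ref{coneDef}. We write $\mathcal P_N$ for the space of homogeneous polynomials of degree $N$ in $\R^n$, with $\mathcal P_N=\{0\}$ for $N<0$. Rescaling a non-scattering wave will lead to the problem
\begin{equation}\label{model}
\begin{cases}
\Delta U=\chi_\K\,P&\text{in $B(0,1)$},\\
U=0&\text{in $B(0,1)\setminus\overline\K$},
\end{cases}
\end{equation}
where $P\in\mathcal P_N$ is harmonic and nonzero. The next two lemmas show that this problem has no solution.

We recall that a distribution annihilated by an elliptic operator with real-analytic coefficients is real-analytic \cite[Theorem~8.6.1]{Hormander}. On a connected open set it therefore vanishes identically if it vanishes on a non-empty open subset.

\begin{lemma}\label{faces}
Let $P\in\mathcal P_N$, and suppose that \eqref{model} has a solution $U\in L^2(B(0,1))$. Then $P=\Delta(\ell_1^2\,\ell_2^2\,R)$ for some $R\in\mathcal P_{N-2}$.
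\end{lemma}

\begin{proof}
Fix $j\in\{1,2\}$ and choose orthonormal coordinates in which $\ell_j$ is a multiple of $x_1$. The linear map $S\longmapsto\Delta(x_1^2\,S)$ of $\mathcal P_N$ into itself acts on monomials by
\[x^\beta\longmapsto(\beta_1+2)(\beta_1+1)\,x^\beta+x_1^2\,(\partial_2^2+\ldots+\partial_n^2)\,x^\beta.\]
If the monomials are ordered by their degree in $x_1$, the matrix of this map is triangular with nonzero diagonal. Hence there is $Q_j\in\mathcal P_{N+2}$, divisible by $\ell_j^2$, such that $\Delta Q_j=P$. Since $Q_j$ and $\nabla Q_j$ vanish on $\{\ell_j=0\}$, we have
\[\Delta\bigl(\chi_{\{\ell_j>0\}}\,Q_j\bigr)=\chi_{\{\ell_j>0\}}\,P\]
in the sense of distributions.

By dilating $D_j$ about the origin we may assume that $D_j\subset B(0,1)$. The function $U-\chi_{\{\ell_j>0\}}\,Q_j$ is harmonic in $D_j$ and zero in $D_j\cap\{\ell_j<0\}$, so it is zero in $D_j$. Thus $U-Q_j$, which is harmonic in $\K\cap B(0,1)$, vanishes in $\K\cap D_j$. The set $\K\cap B(0,1)$ is connected, being the image of $\K$ under $x\longmapsto x/(1+\abs x)$, and so $U=Q_j$ in all of it.

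It follows that $Q_1=Q_2$. This polynomial is divisible by the coprime polynomials $\ell_1^2$ and $\ell_2^2$, and hence by their product.
\end{proof}

\begin{lemma}\label{positivity}
If $R\in\mathcal P_{N-2}$ and $P=\Delta(\ell_1^2\,\ell_2^2\,R)$ is harmonic, then $P=0$.
\end{lemma}

\begin{proof}
Since $P\in\mathcal P_N$ is harmonic, $\Delta(\abs x^2P)=(2n+4N)\,P$. Therefore
\[\ell_1^2\,\ell_2^2\,R=h+\frac{\abs x^2P}{2n+4N}\]
with $h\in\mathcal P_{N+2}$ harmonic. A homogeneous harmonic polynomial is orthogonal on the unit sphere to every polynomial of lower degree \cite[Proposition~5.9]{ABR}. So both $h$ and $P$ are orthogonal to $R$, and
\[\int\limits_{S^{n-1}}\ell_1^2\,\ell_2^2\,\abs R^2\,\mathrm d\vartheta
=\int\limits_{S^{n-1}}\Bigl(h+\frac P{2n+4N}\Bigr)\,\overline R\,\mathrm d\vartheta=0.\]
As $\ell_1^2\,\ell_2^2>0$ almost everywhere on the sphere, $R=0$, and so $P=0$.
\end{proof}

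\section{Corner scattering}\label{cornerScat}

It remains to derive \eqref{model} from the existence of a non-scattering energy. We first show that the scattered wave vanishes outside the scatterer, and then we magnify it at the vertex.

\subsection{A Rellich type lemma}

The following lemma is well known. In \cite{BV} it is taken from \cite[Theorem~2.10]{IK}. We include the classical proof by separation of variables for completeness.

\begin{lemma}\label{rellich}
Let $\Omega\subset\mathbb H^n$ be bounded with $\mathbb H^n\setminus\overline\Omega$ connected, and let $\lambda\in\R_+$. If $u\in\mathring B^\ast(\mathbb H^n)$ solves $(H_0-\lambda)\,u=0$ in $\mathbb H^n\setminus\overline\Omega$, then $u=0$ there.
\end{lemma}

\begin{proof}
Take geodesic polar coordinates $(r,\vartheta)$ centred at $(0,\ldots,0,1)$, and choose $r_0$ with $\overline\Omega\subset\{r<r_0\}$. By real-analyticity it is enough to show that $u=0$ for $r>r_0$. With $m=(n-1)/2$ we have
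\[\mathrm d\mu=(\sinh r)^{2m}\,\mathrm dr\,\mathrm d\vartheta,\qquad
\Delta_g=\partial_r^2+2m\coth r\,\partial_r+(\sinh r)^{-2}\,\Delta_{S^{n-1}}.\]
Let $Y$ be a spherical harmonic, with $-\Delta_{S^{n-1}}Y=\kappa\,Y$. For $r\geqslant r_0$, the function
\[y(r)=(\sinh r)^m\int\limits_{S^{n-1}}u(r,\vartheta)\,\overline{Y(\vartheta)}\,\mathrm d\vartheta
\quad\text{solves}\quad
y''+\lambda\,y=\frac{\kappa+m(m-1)}{\sinh^2r}\,y.\]
The coefficient on the right is integrable over $[r_0,\infty[$, so this equation has a basis of solutions of the form $e^{\pm i\sqrt\lambda\,r}+o(1)$ as $r\longrightarrow\infty$ \cite[Chapter~3, Theorem~8.1]{CL}. If $a_+$ and $a_-$ are the coefficients of $y$ in this basis, then
\[\lim_{T\longrightarrow\infty}\frac1T\int\limits_{r_0}^T\abs y^2\,\mathrm dr=\abs{a_+}^2+\abs{a_-}^2.\]
On the other hand $\abs{\log x_n}\leqslant r$, so the ball $\{r<T\}$ lies in $\{e^{-T}<x_n<e^T\}$. The Cauchy--Schwarz inequality and $u\in\mathring B^\ast(\mathbb H^n)$ now show that the limit is zero. Hence $y=0$ for every $Y$, and $u=0$ for $r>r_0$.
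\end{proof}

\subsection{From scattered waves to the problem in a cone}

We use the interior estimate
\begin{equation}\label{interior}
\norm f_{H^2(B(0,1))}\leqslant C\,\bigl(\norm f_{L^2(B(0,2))}+\norm{Lf}_{L^2(B(0,2))}\bigr),\qquad f\in H^2(B(0,2)),
\end{equation}
for uniformly elliptic operators
\begin{equation}\label{Ldef}
L=\sum_{i,j=1}^na_{ij}(x)\,\partial_i\partial_j+b(x)\cdot\nabla+c(x)
\end{equation}
with smooth bounded real coefficients. The constant depends only on $n$, the ellipticity constant, a bound for the coefficients and the moduli of continuity of the $a_{ij}$ \cite[Theorem~9.11]{GT}.

In the next proof the wave and its source are normalized together. For this reason no estimate for the vanishing order of the scattered wave is needed.

\begin{proposition}\label{blowup}
Let $\K$ be a cone with two faces, and let $L$ be of the form \eqref{Ldef} with smooth real coefficients near $0$ and $a_{ij}(0)=\delta_{ij}$. Suppose that, in a neighbourhood of $0$,
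\begin{itemize}
\item $q\in L^\infty$ and $q(x)=\chi_\K(x)\,(q_0+o(1))$ as $x\longrightarrow0$, where $q_0\in\C\setminus\{0\}$,
\item $w$ is smooth and $w(x)=P(x)+O(\abs x^{N+1})$, where $N\geqslant0$ and $P\in\mathcal P_N$,
\item $u\in H^2$ vanishes outside $\overline\K$ and solves $Lu=q\,(u+w)$.
\end{itemize}
Then \eqref{model} has a solution $U\in H^2(B(0,1))$.
\end{proposition}

\begin{proof}
For small $r\in\R_+$ put
\[M(r)=\norm{u(r\,\cdot)}_{L^2(B(0,1))}+r^{N+2},\qquad
u_r(x)=\frac{u(rx)}{M(r)},\qquad t_r=\frac{r^{N+2}}{M(r)},\]
so that
\begin{equation}\label{normalization}
\norm{u_r}_{L^2(B(0,1))}+t_r=1.
\end{equation}
There are arbitrarily small $r$ with $M(2r)\leqslant2^{N+3}M(r)$. Otherwise iteration would give $M(2^{-k})=O(2^{-k(N+3)})$ as $k\longrightarrow\infty$, whereas $M(2^{-k})\geqslant2^{-k(N+2)}$. From now on $r$ tends to zero along a sequence of such values. Then
\[\norm{u_r}_{L^2(B(0,2))}\leqslant2^{n/2}\,\frac{M(2r)}{M(r)}\leqslant2^{n/2+N+3}.\]

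Let $L_r=\sum a_{ij}(rx)\,\partial_i\partial_j+r\,b(rx)\cdot\nabla+r^2c(rx)$. Its coefficients converge to those of $\Delta$ in $C^1(\overline{B(0,2)})$. The equation for $u$ becomes
\begin{equation}\label{rescaled}
L_ru_r=q(rx)\,\bigl(r^2\,u_r+t_r\,r^{-N}w(rx)\bigr)\quad\text{in $B(0,2)$},
\end{equation}
where $q(rx)\longrightarrow q_0\,\chi_\K$ and $r^{-N}w(rx)\longrightarrow P$ in $L^\infty(B(0,2))$. The right-hand side is thus bounded in $L^2(B(0,2))$, and \eqref{interior} shows that $u_r$ is bounded in $H^2(B(0,1))$.

This space embeds compactly into $L^2(B(0,1))$. Along a subsequence, therefore, $t_r\longrightarrow t\in[0,1]$ and $u_r\longrightarrow u_0$ weakly in $H^2(B(0,1))$ and strongly in $L^2(B(0,1))$. Like every $u_r$, the limit $u_0$ vanishes outside $\overline\K$. Passing to the limit in \eqref{rescaled} and \eqref{normalization} gives
\[\Delta u_0=t\,q_0\,\chi_\K\,P\quad\text{in $B(0,1)$},\qquad\norm{u_0}_{L^2(B(0,1))}+t=1.\]

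The open set $B(0,1)\setminus\overline\K$ is non-empty, as it contains a dilate of $D_1\cap\{\ell_1<0\}$. If $t=0$, then $u_0$ is harmonic and vanishes on this set, so $u_0=0$, contrary to the second identity. Hence $t>0$, and $U=u_0/(t\,q_0)$ solves \eqref{model}.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Suppose that $\lambda$, $v$ and $w$ are as in Definition~\ref{nonScat}. Put $u=v-w$, $L=\lambda-H_0$ and $q=\lambda^\nu V$. Then
\[Lw=0\quad\text{and}\quad Lu=q\,(u+w).\]
By Lemma~\ref{rellich}, $u=0$ outside $\overline\Omega$. Since $L$ is elliptic with smooth coefficients and $Lu\in L^2_{\mathrm{loc}}$, we have $u\in H^2_{\mathrm{loc}}$ \cite[Theorem~6.33]{Folland}.

We now work in the chart $\Phi$. After composing it with an invertible linear map we may assume that the metric tensor at $0$ is the identity matrix, and $\K$ remains a cone with two faces. Then $L$ has the form \eqref{Ldef} with $a_{ij}(0)=\delta_{ij}$. Near $0$ the function $u$ vanishes outside $\overline\K$, and after a change on a null set $q=\chi_\K\,(q_0+o(1))$ with $q_0=\lambda^\nu\varphi(x_0)\neq0$.

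The wave $w$ is real-analytic in $\mathbb H^n$ and not identically zero, so it does not vanish to infinite order at $x_0$. This property does not depend on the smooth chart. Hence
\[w(x)=P(x)+O(\abs x^{N+1})\]
for some $N\geqslant0$ and some nonzero $P\in\mathcal P_N$. The polynomial $P$ is harmonic. This is clear for $N\leqslant1$, and for $N\geqslant2$ the term of degree $N-2$ in the Taylor expansion of $Lw=0$ is $\Delta P$.

Proposition~\ref{blowup} now gives a solution of \eqref{model}. Lemmas~\ref{faces} and~\ref{positivity} imply that $P=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{BVthm}]
The interior of $\mathbb H^n\setminus\Omega$ is $\mathbb H^n\setminus\overline\Omega$. The function $\varphi$ is continuous, in the case of $H^{s,r}$ by the Sobolev embedding theorem. In cases i) and ii), let $\Phi$ be the coordinates of the Poincar\'e ball centred at $x_0$. They preserve angles, and they take geodesics and hyperplanes through $x_0$ to Euclidean ones through $0$. So $\mathcal C$ is the preimage of a sector of angle less than $\pi$ or of a rotated orthant. In case iii), the conformal map $\Phi$ is smooth with invertible differential, so it is a chart after $B$ has been shrunk. In each case the Euclidean cone has two faces, and Theorem~\ref{mainThm} applies.
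\end{proof}

\end{document}
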